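\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gF}{{\mathfrak F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{Spec}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[Limiting absorption for the decay of $W^\pm$]{A short proof of the
limiting absorption principle for the weak decay of the vector bosons $W^\pm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aschbacher, Barbaroux, Faupin and
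Guillot on the leptonic decay of the bosons $W^\pm$: at small coupling, the
spectrum between the ground state energy and the first threshold is purely
absolutely continuous, and a limiting absorption principle and local decay
hold there. One Schur complement and a conservation law replace the
inductive analysis of infrared cutoff Hamiltonians. Our hypotheses are
implied by the original ones.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Hamiltonian $H=H_0+gH_I$ introduced by
Barbaroux and Guillot \cite{BG} to describe processes such as
\[
  W^-\rightarrow e^-+\bar\nu_e .
\]
It couples the bosons $W^\pm$ to the three families of leptons through square
integrable kernels. The neutrinos are massless, so the ground state energy
$E$ is not isolated in the spectrum. The problem is to exclude singular
spectrum between $E$ and the electron mass $m_1$, for a range of coupling
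constants that does not shrink as the energy approaches $E$.

This was done in \cite{BG} with an infrared regularization and a sharp
ultraviolet cutoff. Aschbacher, Barbaroux, Faupin and Guillot \cite{ABFG}
removed both assumptions. Their proof builds on \cite{BFP,FGS,CFFS}. It
introduces Hamiltonians with infrared cutoffs $\sigma_n\to0$, shows by
induction on $n$ that each has a spectral gap of order $\sigma_n$, and
compares their ground state energies and spectral projections with those of
$H$, the latter by almost analytic functional calculus. The same scheme was
later used for the boson $Z^0$ in \cite{BFG}. Alvarez and Faupin \cite{AF}
treated the whole spectrum and the scattering theory by singular Mourre
theory, but their hypotheses exclude the behavior $|p_2|^{-1/2}$ of the
kernels at small neutrino momentum $p_2$, which \cite{ABFG} allows.

We prove the main result of that paper, \cite[Theorem~3.3]{ABFG}, with no
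induction, no gap estimate for cutoff Hamiltonians, no almost analytic
calculus and no prior knowledge of a ground state. For real $z$ below the
electron mass, let $S$ be the Schur complement of $H-z$ on the states without
massive particles. It exists by a Neumann series. The interaction creates
and annihilates neutrinos only together with massive leptons. Hence, when the
massive particles of a virtual process have disappeared, the number of
neutrinos is back to its initial value. A trial vector turns this observation
into the estimate
\begin{equation}\label{eq:intro}
  S=H_\nu-\lambda+X,\qquad \pm X\le Cg\,H_\nu ,
\end{equation}
where $H_\nu$ is the free energy of the neutrinos and $\lambda$ is a number,
positive if $z>E$. Thus an approximate eigenvector of $H$ with energy $z$
carries neutrino energy of order $\lambda$, however small $\lambda$ is, and
the Mourre inequality follows.

Several ingredients come from earlier work. The conservation law was
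exploited in \cite{AF}, to control the number of neutrinos in propagation
estimates. The factorization of Fock space into high and low momenta and the
truncated generator of dilatations are taken from \cite{BFP,FGS,CFFS,ABFG}.
Schur complements are the basis of the renormalization method of \cite{BFS},
and were combined with Mourre theory in \cite{DJ,CFFS}. In \cite{CFFS} the
complement is taken with respect to the ground state of a cutoff Hamiltonian,
so the gap estimate is still needed there. That a symmetry can neutralize a
critical infrared singularity is known from the spin boson model \cite{HH}.
What we believe to be new is Proposition~\ref{prop:key}, which gives
\eqref{eq:intro} in one step, and its use in the Mourre inequality. Apart
from textbook operator theory, the only result we quote is the abstract
conjugate operator theorem, which is also used in \cite{ABFG}.

Section~\ref{S:model} recalls the model and Section~\ref{S:results} states
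the results. The heart of the proof is in Sections~\ref{S:effective}
and~\ref{S:Mourre}. Sections~\ref{S:regularity}--\ref{S:proof} contain the
usual passage from a Mourre inequality to the theorem. Three elementary
lemmata are proved in Appendix~\ref{appendix}.

\section{Definition of the model}\label{S:model}

We include the family index $\ell\in\{1,2,3\}$ and the particle--antiparticle
index $\epsilon=\pm$ in the one-particle variables, and put
\[
 \Sigma_1=\R^3\times\{\pm\tfrac12\}\times\{1,2,3\}\times\{\pm\},\qquad
 \Sigma_2=\R^3\times\{-1,0,1\}\times\{\pm\}.
\]
The variables $\xi_1,\xi_2\in\Sigma_1$ and $\xi_3\in\Sigma_2$, with momenta
$p_1,p_2,k$, refer to massive leptons, neutrinos and bosons respectively. The
word neutrino includes antineutrinos. The Hilbert space is
\[
 \gF=\gF_a\big(L^2(\Sigma_1)\oplus L^2(\Sigma_1)\big)\otimes
     \gF_s\big(L^2(\Sigma_2)\big),
\]
with vacuum $\Omega$. The annihilation operators of the three kinds of
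particles are $b(\xi_1)$, $c(\xi_2)$ and $a(\xi_3)$. The $b$'s and $c$'s
satisfy the canonical anticommutation relations jointly, and the $a$'s satisfy
the canonical commutation relations. The symbol $\d\Gamma$ will always denote
second quantization in the neutrino variables.

With masses $0<m_1<m_2<m_3<m_W$, the free Hamiltonian is $H_0=H_m+H_\nu$,
where $H_\nu=\d\Gamma(|p_2|)$ and
\[
 H_m=\int (|p_1|^2+m_\ell^2)^{\frac12}\,b^*(\xi_1)b(\xi_1)\,\d\xi_1
    +\int (|k|^2+m_W^2)^{\frac12}\,a^*(\xi_3)a(\xi_3)\,\d\xi_3 .
\]
Let $N$ be the number of massive particles, leptons and bosons together. It
commutes with $H_0$, and $m_1N\le H_0$. For a pair of kernels
$G=(G^{(1)},G^{(2)})$, define
\begin{gather*}
 T(G)=\int b^*(\xi_1)c^*(\xi_2)
 \big(G^{(1)}(\xi_1,\xi_2,\xi_3)\,a(\xi_3)
     +G^{(2)}(\xi_1,\xi_2,\xi_3)\,a^*(\xi_3)\big)\,\d\xi_1\d\xi_2\d\xi_3,\\
 H_I(G)=T(G)+T(G)^*,\qquad H_I=H_I(G),\qquad H=H_0+gH_I\quad(g>0).
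\end{gather*}
This is the Hamiltonian of \cite{ABFG}, with all species present. There the
kernels vanish unless the discrete indices of $\xi_1,\xi_2,\xi_3$ match in a
prescribed way; we shall not need this.

\begin{hypothesis}\label{hyp:L2}
The kernels are square integrable:
$\|G\|^2=\|G^{(1)}\|_{L^2}^2+\|G^{(2)}\|_{L^2}^2<\infty$.
\end{hypothesis}

By Lemma~\ref{lem:Ntau}, every square integrable pair $F$ satisfies
\begin{equation}\label{eq:rel}
 \|T(F)\psi\|,\ \|T(F)^*\psi\|\le 3\|F\|\,\|(N+1)\psi\| .
\end{equation}
For small $g$, the Kato--Rellich theorem therefore shows that $H$ is
self-adjoint on $\cD(H_0)$ and bounded below. We set $E=\inf\spec(H)$ and
note that $E\le(\Omega,H\Omega)=0$.

\section{Ground state, absolutely continuous spectrum, and local decay}
\label{S:results}

For $\sigma>0$, let $G_{\le\sigma}$ and $G_{>\sigma}$ be the restrictions of
$G$ to $|p_2|\le\sigma$ and $|p_2|>\sigma$, extended by zero.

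\begin{hypothesis}\label{hyp:main}\
\begin{itemize}
\item[(a)] There is $K$ such that $\|G_{\le\sigma}\|\le K\sigma$ for all
$\sigma>0$.
\item[(b)] The distributions $(p_2\cdot\nabla_{p_2})G$ and
$(p_2\cdot\nabla_{p_2})^2G$ are square integrable.
\end{itemize}
\end{hypothesis}

The first statement is a by-product of the method.

\begin{theorem}\label{thm:gs}
Under Hypotheses~\ref{hyp:L2} and \ref{hyp:main}(a), $E$ is a simple
eigenvalue of $H$ for all sufficiently small $g$.
\end{theorem}

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and let
$B=\d\Gamma(\langle i\nabla_{p_2}\rangle)$. The main theorem concerns the
interval $J=(E,m_1-\delta]$, which contains the interval $(E,E+m_1-\delta]$
of \cite{ABFG}.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:L2} and \ref{hyp:main}, and let $0<\delta<m_1$.
There is $g_\delta>0$ such that the following holds for $0<g\le g_\delta$.
\begin{itemize}
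\item[(i)] $H$ has purely absolutely continuous spectrum in $J$.
\item[(ii)] If $s>1/2$ and $\varphi,\psi\in\gF$, then
\[
 \big(\varphi,\langle B\rangle^{-s}(H-\mu\pm i\varepsilon)^{-1}
 \langle B\rangle^{-s}\psi\big)
\]
converges as $\varepsilon\downarrow0$, uniformly for $\mu$ in compact subsets
of $J$.
\item[(iii)] If $1/2<s<1$ and $f\in C_0^\infty((E,m_1-\delta))$, then, as
$|t|\to\infty$,
\[
 \big\|(B+1)^{-s}\e^{-itH}f(H)(B+1)^{-s}\big\|
 =\mathcal O\big(|t|^{-(s-1/2)}\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Our condition (a) is Hypothesis~3.1(ii) of \cite{ABFG}. Our condition (b)
follows from their Hypothesis~3.1(iii), because
$(p\cdot\nabla)^2=\sum_{i,j}p_ip_j\partial_i\partial_j+p\cdot\nabla$. Hence
Theorem~\ref{thm:main} contains \cite[Theorem~3.3]{ABFG}. We do not assume
the infrared bound in their condition (iii-a). As printed, that bound makes
the kernel of the commutator at scale $\sigma$ of order $\sigma^{1/2}$,
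whereas the proof in \cite{ABFG} uses order $\sigma$. Our theorem covers
either reading.
\end{remark}

\begin{remark}
In \cite[Theorem~3.2]{ABFG}, the existence of a unique ground state is quoted
from \cite{BG} under the stronger condition $|p_2|^{-1}G\in L^2$, together
with the identity $\spec_{\mathrm{ac}}(H)=[E,\infty)$. We neither use nor
reprove this identity. We also point out that our argument depends on the
conservation law of this model. It does not apply as it stands to the models
of \cite{FGS,CFFS,BFG}.
\end{remark}

\section{Effective Hamiltonian for the neutrinos}\label{S:effective}

Fix $\delta\in(0,m_1)$ and let $z\le m_1-\delta$ be real. The letter $C$
denotes constants that may depend on $\delta$, $m_1$ and $G$, but not on $g$,
$z$ or $\sigma$. We take $g$ so small that $Cg\le1/10$ for the finitely many
constants $C$ that occur; this determines $g_\delta$. In this section only
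Hypotheses~\ref{hyp:L2} and \ref{hyp:main}(a) are used.

Let $P$ be the projection onto $\gF_\nu=\ker N$, the Fock space of the
neutrinos, and let $\bar P=1-P$. Then $PH_IP=0$. On $\Ran\bar P$ we have
$N\ge1$, so that
\[
 H_0-z\ge m_1N-(m_1-\delta)\ge\delta N .
\]
By \eqref{eq:rel} and a Neumann series, $\bar P(H-z)\bar P$ is invertible on
$\Ran\bar P$. Its inverse $R$, extended by zero on $\gF_\nu$, satisfies
$\|(N+1)R\|\le C$. Since invertibility holds for every $z\le m_1-\delta$, we
also have $R\ge0$. Define an operator $D$ on $\gF$ and the Schur complement
$S$ on $\gF_\nu$ by
\[
 D=P-gRH_IP,\qquad S=H_\nu-z-g^2PH_IRH_IP .
\]
Then
\begin{equation}\label{eq:D}
 PD=D^*P=P,\qquad \|(N+1)(D-P)\|\le Cg .
\end{equation}
For $u\in\gF_\nu\cap\cD(H_\nu)$ and $\psi\in\cD(H)$, we have the usual
identities
\begin{equation}\label{eq:Schur}
 (H-z)Du=Su,\qquad \psi=DP\psi+R(H-z)\psi,\qquad D^*(H-z)\psi=SP\psi .
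\end{equation}
The first two are checked by applying $P$ and $\bar P$, and the third is the
adjoint of the first. Finally, we define a real number $\lambda=\lambda(z)$
and a bounded self-adjoint operator $X$ on $\gF_\nu$ by
\[
 \lambda=-(\Omega,S\Omega),\qquad S=H_\nu-\lambda+X,
\]
and we set $\Pi_\sigma=\1_{[0,\sigma]}(H_\nu)P$.

\begin{proposition}\label{prop:key}
For every $\sigma>0$ and every square integrable $F$ supported in
$|p_2|\le\sigma$,
\[
 \text{\rm(a)}\quad\|X\Pi_\sigma\|\le Cg\sigma,\qquad\qquad
 \text{\rm(b)}\quad\|D^*T(F)D\,\Pi_\sigma\|\le Cg\sigma\|F\| .
\]
\end{proposition}

\begin{proof}
Call a neutrino \emph{soft} if $|p_2|\le\sigma$ and \emph{hard} otherwise.
Vectors in $\Ran\Pi_\sigma$ contain only soft neutrinos. Let $D_\sigma$ and
$S_\sigma$ be constructed as above from $H_\sigma=H_0+gH_I(G_{>\sigma})$.
They obey \eqref{eq:D} and \eqref{eq:Schur}, with $H_\sigma$ in place of $H$
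and the same constants. By \eqref{eq:rel} and Hypothesis~\ref{hyp:main}(a),
\begin{equation}\label{eq:soft}
 \|(H-H_\sigma)\psi\|\le Cg\sigma\|(N+1)\psi\| .
\end{equation}
The operators $H_\sigma$ and $P$, and therefore $D_\sigma$ and $S_\sigma$,
conserve the number of soft neutrinos and the charge
\[
 Q=(\text{number of massive leptons})-(\text{number of hard neutrinos}).
\]

(a) Let $\Phi=D_\sigma\Omega$. The vector $(H_\sigma-z)\Phi=S_\sigma\Omega$
has no massive particle, no soft neutrino, and charge $0$. So it has no hard
neutrino either, and
\[
 (H_\sigma-z)\Phi=-\lambda_\sigma\Omega
\]
for some number $\lambda_\sigma$. Factorize
$\gF\simeq\gF^\sigma\otimes\gF_\sigma$, where $\gF_\sigma$ is the Fock space
of the soft neutrinos and $\gF^\sigma$ that of all other particles. Then
$H_\sigma=H^\sigma\otimes1+1\otimes H_\nu$, where $H^\sigma$ is the
restriction of $H_\sigma$ to $\gF^\sigma$, and $\Phi\in\gF^\sigma$.

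Given $u\in\Ran\Pi_\sigma\subset\gF_\sigma$, consider the trial vector
$\psi=\Phi\otimes u$. It satisfies $P\psi=u$ and
\[
 (H-z)\psi=(H_\nu-\lambda_\sigma)u+r,\qquad
 r=(\Phi-\Omega)\otimes H_\nu u+(H-H_\sigma)\psi .
\]
By \eqref{eq:D} and \eqref{eq:soft}, $\|r\|\le Cg\sigma\|u\|$. Applying $D^*$
and using \eqref{eq:D} and \eqref{eq:Schur}, we get
\[
 \|(S-H_\nu+\lambda_\sigma)u\|=\|D^*r\|\le Cg\sigma\|u\| .
\]
The choice $u=\Omega$ gives $|\lambda-\lambda_\sigma|\le Cg\sigma$, and (a)
follows.

(b) Apply the second identity in \eqref{eq:Schur} to $\psi=D_\sigma u$. Since
$R(H_\sigma-z)D_\sigma u=RS_\sigma u=0$, this gives
$D_\sigma-D=R(H-H_\sigma)D_\sigma$, whence
$\|(N+1)(D_\sigma-D)\|\le Cg\sigma$. By \eqref{eq:rel}, it is thus enough to
show that
\[
 D_\sigma^*\,T(F)\,D_\sigma\Pi_\sigma=0 .
\]
The range of $D_\sigma\Pi_\sigma$ has charge $0$. The operator $T(F)$ creates
a massive lepton and a soft neutrino, so it raises the charge to $1$. But
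$D_\sigma^*$ conserves the charge and has its range in $\gF_\nu$, where
$Q\le0$. So the product vanishes.
\end{proof}

A Schur test converts these estimates into form bounds.

\begin{corollary}\label{cor:form}
We have $\pm X\le CgH_\nu$, and $\lambda>0$ whenever $z>E$. If $F$ is
supported in $|p_2|\le\sigma$ and $u\in\gF_\nu\cap\cD(H_\nu)$, then
\begin{equation}\label{eq:error}
 |(Du,H_I(F)Du)|\le C\|F\|\,\|u\|\,\big(u,(H_\nu+\sigma)u\big)^{1/2}.
\end{equation}
\end{corollary}

\begin{proof}
The bound on $X$ follows from Proposition~\ref{prop:key}(a) and
Lemma~\ref{lem:dyadic}. In particular $S\ge-\lambda$. If $z>E$, choose
$\psi\in\cD(H)$ with $(\psi,(H-z)\psi)<0$. By \eqref{eq:Schur} and $R\ge0$,
\[
 0>(\psi,(H-z)\psi)=(P\psi,SP\psi)+\big(R(H-z)\psi,(H-z)\psi\big)
 \ge-\lambda\|P\psi\|^2 ,
\]
so $\lambda>0$.

On $\gF_\nu$, put $Y=D^*T(F)D$ and $h=H_\nu+\sigma$. The projection
$\1_{[0,\rho]}(h)$ vanishes for $\rho<\sigma$ and is at most $\Pi_\rho$ for
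$\rho\ge\sigma$. Since $\|Y\|\le C\|F\|$, Proposition~\ref{prop:key}(b) gives
$\|Y^*Y\1_{[0,\rho]}(h)\|\le C\|F\|^2\rho$ for all $\rho>0$. Hence
$Y^*Y\le C\|F\|^2h$ by Lemma~\ref{lem:dyadic}. This proves \eqref{eq:error},
whose left side is $2|\mathrm{Re}\,(u,Yu)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Take $\delta=m_1/2$ and $z=E$. Then $(\Omega,S\Omega)=(D\Omega,(H-E)D\Omega)\ge0$,
so $\lambda(E)\le0$. As $\lambda$ is continuous in $z$ and positive for $z>E$,
we get $\lambda(E)=0$. Thus $S\ge H_\nu/2$. Moreover $S\Omega=X\Omega=0$, by
Proposition~\ref{prop:key}(a) with $\sigma\to0$. So $\ker S$ is spanned by
$\Omega$ and, by \eqref{eq:Schur}, $\ker(H-E)$ is spanned by $D\Omega\ne0$.
\end{proof}

\section{Mourre inequality}\label{S:Mourre}

From now on we assume the hypotheses of Theorem~\ref{thm:main} and write $p$
for $p_2$. Let $z\in J$, so that $\lambda=\lambda(z)>0$. Fix a smooth function
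$\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$,
and set
\[
 v(p)=\chi(|p|/\lambda)\,p,\qquad
 \theta=v\cdot\nabla_p+\tfrac12\operatorname{div}v,\qquad
 A=\d\Gamma(i\theta).
\]
If $\phi_t$ is the flow of $v$, then $\theta$ is the skew-adjoint generator
of the unitary group $\e^{t\theta}h=(\det\phi_t')^{1/2}\,h\circ\phi_t$. This
group preserves the smooth functions of compact support, which thus form a
core. Consequently $h\in L^2$ lies in $\cD(\theta)$ as soon as the
distribution $\theta h$ is square integrable.

Both $\theta$ and $\theta^2$ are combinations of $(p\cdot\nabla_p)^j$,
$j\le2$, with coefficients supported in $|p|\le5\lambda$ and bounded uniformly
in $\lambda$. By Hypothesis~\ref{hyp:main}, $G\in\cD(\theta^2)$,
$\|\theta^2G\|\le C$, and
\begin{equation}\label{eq:thetaG}
 \|\theta G\|^2=-(G,\theta^2G)\le\|G_{\le5\lambda}\|\,\|\theta^2G\|\le C\lambda .
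\end{equation}
We shall see in Section~\ref{S:regularity} that the commutator $[H,iA]$ is
the $H$-bounded operator
\[
 M=\d\Gamma\big(\chi(|p|/\lambda)|p|\big)+gH_I(\theta G).
\]

\begin{theorem}[Mourre inequality]\label{thm:Mourre}
For $0<g\le g_\delta$ and $z\in J$, there is a bounded open interval
$\Delta\ni z$ such that
\[
 \1_\Delta(H)\,M\,\1_\Delta(H)\ge\frac{\lambda}{4}\,\1_\Delta(H).
\]
\end{theorem}

\begin{proof}
If not, there are unit vectors $\psi_n\in\cD(H)$ with $(H-z)\psi_n\to0$ and
$(\psi_n,M\psi_n)<\lambda/4$. Below, $o(1)$ refers to $n\to\infty$ at fixed
$g$ and $z$. Put $u_n=P\psi_n$. By \eqref{eq:Schur} and \eqref{eq:D},
\[
 Su_n\to0,\qquad (N+1)(\psi_n-Du_n)\to0,\qquad
 1\ge\|u_n\|^2\ge1-Cg-o(1).
\]
Since $S\ge H_\nu/2-\lambda$, we have
\begin{equation}\label{eq:energy}
 (u_n,H_\nu u_n)\le2\lambda+o(1).
\end{equation}
Let $\Pi=\Pi_{4\lambda}$. Chebyshev's inequality and \eqref{eq:energy} give
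$\|\Pi u_n\|^2\ge\frac12-Cg-o(1)$.

The first term of $M$ is nonnegative, commutes with $\Pi$, and equals $H_\nu$
on $\Ran\Pi$. Its expectation in $\psi_n$ is therefore at least
\[
 (\Pi u_n,H_\nu u_n)=(\Pi u_n,Su_n)+\lambda\|\Pi u_n\|^2-(X\Pi u_n,u_n)
 \ge\big(\tfrac12-Cg\big)\lambda-o(1),
\]
where we used Proposition~\ref{prop:key}(a). For the second term we apply
\eqref{eq:error} with $F=\theta G$ and $\sigma=5\lambda$. Together with
\eqref{eq:thetaG} and \eqref{eq:energy}, this gives
\[
 |(\psi_n,H_I(\theta G)\psi_n)|=|(Du_n,H_I(\theta G)Du_n)|+o(1)
 \le C\lambda+o(1).
\]
Hence $\liminf_n(\psi_n,M\psi_n)\ge(\frac12-Cg)\lambda>\lambda/4$, a
contradiction.
\end{proof}

\section{$C^2(A)$-regularity}\label{S:regularity}

\begin{theorem}\label{thm:regularity}
The map $t\mapsto\e^{-itA}(H-i)^{-1}\e^{itA}$ is of class $C^2$ in operator
norm, and $[H,iA]=M$ on $\cD(H)$.
\end{theorem}

\begin{proof}
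Let $w(p)=|p|$ and $w_t=w\circ\phi_t$. We have
$v\cdot\nabla w=\chi(|p|/\lambda)w$ and $|(v\cdot\nabla)^jw|\le C_jw$ for all
$j$. It follows that $\e^{-|t|}w\le w_t\le\e^{|t|}w$ and
$|\partial_t^jw_t|\le C_j\e^{|t|}w$. The group $\e^{-itA}$ acts as
$\e^{t\theta}$ on each neutrino. So it preserves $\cD(H_0)$, and
\[
 H(t):=\e^{-itA}H\e^{itA}=H_m+\d\Gamma(w_t)+gH_I(\e^{t\theta}G).
\]
This is a $C^2$ function of $t$ with values in the bounded operators from
$\cD(H_0)$ to $\gF$. For the second term, use Taylor's formula and the bound
$\|\d\Gamma(q)\psi\|\le\sup|q/w|\,\|H_\nu\psi\|$ for functions $q(p)$. For
the third, use \eqref{eq:rel} and $G\in\cD(\theta^2)$. Since inversion is a
smooth map, $(H(t)-i)^{-1}$ is $C^2$ as well. Finally $[H,iA]=H'(0)=M$.
\end{proof}

\section{Limiting Absorption Principle}\label{S:LAP}

We use Mourre's theory in the following standard form. It is contained in
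\cite[Theorems~0.1 and~0.2]{Sahbani}; see also \cite{ABG} and the appendix on
conjugate operators in \cite{FGS}.

\begin{theorem}\label{thm:LAP}
Let $H$ and $A$ be self-adjoint operators such that
$t\mapsto\e^{-itA}(H-i)^{-1}\e^{itA}$ is of class $C^2$. Suppose that
$\1_\Delta(H)[H,iA]\1_\Delta(H)\ge c\,\1_\Delta(H)$ for a bounded open
interval $\Delta$ and some $c>0$. Then the spectrum of $H$ in $\Delta$ is
purely absolutely continuous. For $s>1/2$, the operators
\[
 \langle A\rangle^{-s}(H-\mu\pm i\varepsilon)^{-1}\langle A\rangle^{-s}
\]
converge weakly as $\varepsilon\downarrow0$, uniformly for $\mu$ in compact
subsets of $\Delta$. For $1/2<s<1$, the limits are locally H\"older
continuous in $\mu$, of order $s-1/2$, in operator norm.
\end{theorem}

By Theorems~\ref{thm:Mourre} and \ref{thm:regularity}, this applies on a
neighborhood $\Delta$ of each $z\in J$. The operator $A$ and the interval
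$\Delta$ depend on $z$, but $g_\delta$ does not.

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

$\bullet$ Countably many of the intervals $\Delta$ cover $J$. This proves (i).

\medskip
$\bullet$ For (ii) we may assume $s\le1$. Since $v$ and $\operatorname{div}v$
are bounded, $\|\theta h\|\le c\|\langle i\nabla_p\rangle h\|$ for some $c$
depending on $\lambda$. Lemma~\ref{lem:weights} gives
$\|A\psi\|\le c\|B\psi\|$ on $\cD(B)$. By the Heinz inequality,
$\langle A\rangle^s\langle B\rangle^{-s}$ is then bounded. So the conclusions
of Theorem~\ref{thm:LAP} hold on each $\Delta$ with $B$ in place of $A$. A
compact subset of $J$ is covered by finitely many compact subintervals of the
$\Delta$'s, and (ii) follows.

\medskip
$\bullet$ By the same argument, for $s$ and $f$ as in (iii), the compactly
supported function
\[
 \varrho(\mu)=\pi^{-1}f(\mu)\,\mathrm{Im}\big[\langle B\rangle^{-s}
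 (H-\mu-i0)^{-1}\langle B\rangle^{-s}\big]
\]
is H\"older continuous of order $s-1/2$ in operator norm. Stone's formula and
the change of variable $\mu\to\mu+\pi/t$ yield
\[
 \langle B\rangle^{-s}\e^{-itH}f(H)\langle B\rangle^{-s}
 =\int\e^{-it\mu}\varrho(\mu)\,\d\mu
 =\frac12\int\e^{-it\mu}\big(\varrho(\mu)-\varrho(\mu+\pi/t)\big)\,\d\mu .
\]
The right side is $\mathcal O(|t|^{-(s-1/2)})$ in norm. As
$(B+1)^{-s}\langle B\rangle^s$ is bounded, this proves (iii). \qed

\appendix

\section{Three lemmata}\label{appendix}

The first lemma is an $N_\tau$ estimate of Glimm and Jaffe; compare
\cite{BG,AF}.

\begin{lemma}\label{lem:Ntau}
Inequality \eqref{eq:rel} holds for all $\psi\in\cD(N)$.
\end{lemma}

\begin{proof}
Write $T(F)=T_1+T_2$, where $T_\alpha$ has kernel $F^{(\alpha)}$. Integrate
first over $\xi_2$, using $\|c^*(h)\|=\|h\|$, and then apply the
Cauchy--Schwarz inequality in $(\xi_1,\xi_3)$. For $\varphi,\psi\in\cD(N)$,
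this gives
\begin{align*}
 |(\varphi,T_1\psi)|&\le\int\|b(\xi_1)\varphi\|\,\|F^{(1)}(\xi_1,\cdot,\xi_3)\|\,
 \|a(\xi_3)\psi\|\,\d\xi_1\d\xi_3
 \le\|F\|\,\|N^{\frac12}\varphi\|\,\|N^{\frac12}\psi\|,\\
 |(\varphi,T_2\psi)|&\le\int\|a(\xi_3)b(\xi_1)\varphi\|\,
 \|F^{(2)}(\xi_1,\cdot,\xi_3)\|\,\|\psi\|\,\d\xi_1\d\xi_3
 \le\|F\|\,\|N\varphi\|\,\|\psi\| .
\end{align*}
Now $T_1$ preserves $N$ and $T_2$ raises it by $2$. Hence $T_1\psi$,
$T_1^*\psi$ and $T_2^*\psi$ have norm at most $\|F\|\,\|N\psi\|$, and
$T_2\psi$ has norm at most $\|F\|\,\|(N+2)\psi\|$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $h\ge0$ be self-adjoint and let $Z$ be bounded and self-adjoint. If
$\|Z\1_{[0,\rho]}(h)\|\le\kappa\rho$ for all $\rho>0$, then
$\pm Z\le12\kappa h$.
\end{lemma}

\begin{proof}
The operator $Z$ vanishes on $\ker h$. For $u\in\cD(h^{1/2})$ and $j\in\Z$,
put $u_j=\1_{(2^{j-1},2^j]}(h)u$ and $x_j=2^{j/2}\|u_j\|$. Since $Z$ is
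self-adjoint,
\[
 |(u_i,Zu_j)|\le\kappa\,2^{\min(i,j)}\|u_i\|\,\|u_j\|
 =\kappa\,2^{-|i-j|/2}x_ix_j .
\]
Now sum over $i$ and $j$, using $2x_ix_j\le x_i^2+x_j^2$,
$\sum_{j\in\Z}2^{-|j|/2}<6$ and $\sum_jx_j^2\le2\|h^{1/2}u\|^2$.
\end{proof}

The last lemma is a version of \cite[Proposition~3.4]{GGM}.

\begin{lemma}\label{lem:weights}
Let $h$ and $y\ge1$ be self-adjoint one-particle operators such that
$\cD(y)\subset\cD(h)$ and $h^2\le c^2y^2$. Then
$\|\d\Gamma(h)\psi\|\le c\|\d\Gamma(y)\psi\|$ on $\cD(\d\Gamma(y))$.
\end{lemma}

\begin{proof}
The square root is operator monotone, so $|h|\le cy$ and
$|h|\otimes|h|\le c^2y\otimes y$. On the $n$-particle space, let $h_j$ and
$y_j$ act on the $j$-th variable. The $h_j$ commute, so that, as forms,
\[
 \Big(\sum_jh_j\Big)^2\le\sum_jh_j^2+\sum_{i\ne j}|h_i||h_j|
 \le c^2\Big(\sum_jy_j\Big)^2 .\qedhere
\]
\end{proof}

\end{document}
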